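\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypo}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The anisotropic Calder\'on problem for measurable metrics of warped product type: an elementary proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that a uniformly elliptic doubly warped product metric with measurable coefficients on a cylinder is determined by the Dirichlet-to-Neumann map at one end, at a fixed frequency. Their proof depends on de Branges' ordering theorem. We give a short proof that uses only textbook analysis. The main step is to form a Green kernel from the eigenfunctions of both radial equations. This kernel is continuous by Bessel's inequality, and the Phragm\'en--Lindel\"of principle computes it on each side of the diagonal. Uniqueness follows by matching the two expressions. The same argument gives their second theorem, on warped products with critically integrable coefficients.
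\end{abstract}

\noindent\textit{Keywords}. Calder\'on problem, measurable coefficients, Weyl--Titchmarsh function, Borg--Marchenko theorem.

\medskip
\noindent\textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 34A55, 34B20.

\tableofcontents

\section{Introduction and model}

This paper is concerned with the uniqueness theorems of Daud\'e, Kamran and Nicoleau \cite{DKN} for singular metrics on a cylinder. We begin with the definitions needed to state them.

Let $M$ be a smooth compact manifold with boundary and $g$ a uniformly elliptic metric on $M$ with bounded measurable coefficients. Let $\lambda\in\R$ lie outside the Dirichlet spectrum of $-\Delta_g$. For $f\in H^{1/2}(\partial M)$, the problem
\begin{equation}\label{Dirichlet}
 -\Delta_g u=\lambda u \ \text{ in } M,\qquad u=f \ \text{ on } \partial M
\end{equation}
has a unique weak solution $u\in H^1(M)$. The Dirichlet-to-Neumann (DN) map is the bilinear form
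\begin{equation}\label{DN}
 \langle\Lambda_g(\lambda)f,\,v_{|\partial M}\rangle=\int_M\big(\langle du,dv\rangle_g-\lambda uv\big)\,dVol_g,\qquad v\in H^1(M).
\end{equation}
Restricting both arguments to functions supported in an open set $\Gamma\subset\partial M$ gives the local DN map $\Lambda_{g,\Gamma,\Gamma}(\lambda)$. The anisotropic Calder\'on problem asks how much of $g$ these data determine.

For bounded measurable scalar conductivities in the plane, uniqueness is due to Astala and P\"aiv\"arinta \cite{AP}. In dimension $3$, a counterexample at this regularity has been announced in \cite{O1}. For smooth metrics, uniqueness up to isometry at $\lambda=0$ has been announced in \cite{O2}, while counterexamples at nonzero frequency are given in \cite{DEHKN}. Smooth translation invariant metrics on toric cylinders are treated in \cite{CJLT}. None of these results covers the following model.

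\medskip
Let $(K_1,g_1)$ and $(K_2,g_2)$ be fixed smooth closed Riemannian manifolds of dimensions $n_1\ge1$ and $n_2\ge0$, with $n_1+n_2\ge2$. We consider
\begin{equation}\label{Model}
 M=[0,1]\times K_1\times K_2,\qquad g=h_1(x)\,(dx^2+g_1)+h_2(x)\,g_2,
\end{equation}
where $h_1,h_2$ are measurable and lie almost everywhere between two positive constants. If $n_2=0$, the factor $h_2$ plays no role and we put $h_2=h_1$. The two ends of $M$ are $\Gamma_j=\{j\}\times K_1\times K_2$, $j=0,1$. The main theorem of \cite{DKN} reads as follows.

\begin{thm}\label{Main}
Let $g,\tilde g$ be two metrics as in \eqref{Model}, and let $\lambda\in\R$ belong to neither Dirichlet spectrum. If
\[
 \Lambda_{g,\Gamma_j,\Gamma_j}(\lambda)=\Lambda_{\tilde g,\Gamma_j,\Gamma_j}(\lambda)\quad\text{for one } j\in\{0,1\},
\]
then $g=\tilde g$ almost everywhere.
\end{thm}

After separation of variables, the data become samples of the Weyl--Titchmarsh functions of Sturm--Liouville equations with measurable coefficients. Two things must then be shown: the samples determine the Weyl--Titchmarsh function, and this function determines the equation up to a Liouville transformation. In \cite{DKN}, the first is deduced from the Duffin--Schaeffer theorem, a computation of indicator functions, and the Weyl law with sharp remainder. The second, which is the main difficulty, is taken from Eckhardt, Gesztesy, Nichols and Teschl \cite[Theorem 3.4]{EGNT}, who construct chains of de Branges spaces and apply the ordering theorem \cite{dB}. An earlier approach of Bennewitz \cite{Be2} goes through a Paley--Wiener theorem for the generalized Fourier transform. These two works treat more general equations than those arising from \eqref{Model}.

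\medskip
We prove both statements directly. Let $s$ and $\psi$ be the normalized radial solutions that vanish at $x=0$ and $x=1$ respectively, and let $z$ be the spectral parameter. If the Weyl--Titchmarsh functions agree, then $\psi\tilde s-s\tilde\psi$ is entire in $z$. For Schr\"odinger operators, high energy asymptotics show that it decays along rays and hence vanishes. This is the argument of Bennewitz \cite{Be1}; see also \cite{FY}. For measurable coefficients, elementary estimates lose a factor $e^{\eps\sqrt{|z|}}$, and the argument breaks down. However, these estimates do show that $\psi(x,z)\tilde s(y,z)$ decays along two rays as soon as $y<x$. This is enough to obtain the partial fraction expansions
\begin{equation}\label{Key}
 \sum_j\frac{\rho_j\,s_j(x)\,\tilde s_j(y)}{z+\alpha_j}=
 \begin{cases}\psi(x,z)\,\tilde s(y,z),& y<x,\\[2pt] s(x,z)\,\tilde\psi(y,z),& x<y,\end{cases}
\end{equation}
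where $\alpha_j,\rho_j$ are the common eigenvalues and norming constants and $s_j,\tilde s_j$ are the eigenfunctions. By Bessel's inequality the left side is continuous in $(x,y)$, so $\psi\tilde s=s\tilde\psi$ on the diagonal. No de Branges space, Paley--Wiener theorem or spectral asymptotics is needed, and neither is the completeness of the eigenfunctions. The first statement follows from the Blaschke condition and a simple quasimode.

Several ingredients are borrowed. Green kernels that mix the solutions of two equations go back to Levinson \cite{Le}, and an entire function built from Cauchy transforms of a common spectral measure also occurs in the proof of the ordering theorem \cite{dB}. Lemma \ref{Growth} uses the approximate energy of Colombini, De Giorgi and Spagnolo \cite{CDS}, and Lemma \ref{Decay} is an energy estimate of Saint-Venant type. The Blaschke condition was applied to complex angular momenta by Ramm \cite{Ra}. The separation of variables and the final argument of Section \ref{End} follow \cite{DKN}. Our contribution is to prove \eqref{Key} away from the diagonal, where crude bounds suffice, and to reach the diagonal by continuity.

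\medskip
The proof also yields the second theorem of \cite{DKN}, in which uniform ellipticity is dropped. The definition of the DN map in that setting is recalled in Section \ref{S4}.

\begin{thm}\label{Main2}
Let $(K,g_K)$ be a smooth closed Riemannian manifold of dimension $n\ge2$. On $[0,1]\times K$, let $g=h_1(x)(dx^2+g_K)$ and $\tilde g=\tilde h_1(x)(dx^2+g_K)$, where $h_1,\tilde h_1>0$ almost everywhere and
\[
 h_1^{\pm\frac{n-1}{2}},\ \tilde h_1^{\pm\frac{n-1}{2}}\in L^1(0,1).
\]
If the local DN maps of $g$ and $\tilde g$ at zero frequency agree on one end, then $g=\tilde g$ almost everywhere.
\end{thm}

Section \ref{S2} contains the one-dimensional uniqueness theorem. Theorem \ref{Main} is proved in Section \ref{S3} and Theorem \ref{Main2} in Section \ref{S4}.

\section{Inverse spectral theory by means of a mixed Green kernel}\label{S2}

In this section we study the equation
\begin{equation}\label{SL}
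 (pu')'=(z+V)\,p\,u\quad\text{on }[0,1],\qquad z\in\C.
\end{equation}

\begin{hypo}\label{H}
The functions $p,V$ are measurable, $p>0$ and $V\ge0$ almost everywhere, $p,1/p\in L^1(0,1)$, and $V\in L^\infty(0,1)$.
\end{hypo}

Solutions are understood with $u$ and $pu'$ absolutely continuous. Picard iteration shows that the Cauchy problem is uniquely solvable, and that the solution is an entire function of $z$ with values in $C[0,1]$. Let $c(x,z)$ and $s(x,z)$ be the solutions for which $(u,pu')$ equals $(1,0)$ and $(0,1)$ respectively at $x=0$. Their Wronskian is $c\,(ps')-s\,(pc')=1$. The characteristic function, the Weyl--Titchmarsh function and the Weyl solution are
\[
 D(z)=s(1,z),\qquad m(z)=-\frac{c(1,z)}{D(z)},\qquad \psi(x,z)=c(x,z)+m(z)s(x,z).
\]
Thus $\psi(0,z)=1$, $\psi(1,z)=0$ and $(p\psi')(0,z)=m(z)$.

We use four classical facts from function theory (see \cite{Lev,Ru}).
\begin{itemize}
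\item[(F1)] If the quotient of two entire functions of order at most $\frac12$ is entire, then it has order at most $\frac12$ (Hadamard factorization).
\item[(F2)] An entire function of order at most $\frac12$ that tends to $0$ along two distinct rays from the origin vanishes identically (Phragm\'en--Lindel\"of in the two sectors, each of opening less than $2\pi$, followed by Liouville).
\item[(F3)] A harmonic function $H\ge0$ on $\{\re k>0\}$ satisfies $H(k)\le H(1)\,|k+1|^2/\re k$ (Harnack).
\item[(F4)] The zeros of a bounded holomorphic function on $\{\re k>0\}$ that is not identically zero satisfy $\sum \re k/(1+|k|^2)<\infty$ (Blaschke).
\end{itemize}

We start with two energy estimates.

\begin{lemma}\label{Growth}
For each $\eps>0$ there is a constant $C_\eps$ such that
\[
 |c(x,z)|+|s(x,z)|\le C_\eps\,e^{(x+\eps)\sqrt{|z|}},\qquad x\in[0,1],\ z\in\C.
\]
\end{lemma}

\begin{proof}
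There is a positive function $a\in C^1[0,1]$ with
\begin{equation}\label{Approx}
 \int_0^1\Big(\frac ap+\frac pa-2\Big)dx<2\eps .
\end{equation}
Indeed, $\min(N,\max(p,1/N))$ satisfies \eqref{Approx} for large $N$, by dominated convergence with majorant $p+1/p$. We extend this function by $1$ and mollify it, now with majorant $N(p+1/p)$.

Let $u$ be $c$ or $s$. Put $r=(|z|+\|V\|_\infty+1)^{1/2}$ and $v=pu'/r$, so that $|u'|=r|v|/p$ and $|v'|\le rp|u|$. The energy $E=a|u|^2+|v|^2/a$ dominates $2|uv|$. Therefore
\[
 E'\le\Big(\frac{|a'|}{a}+r\Big(\frac ap+\frac pa\Big)\Big)E .
\]
The integrand in \eqref{Approx} is nonnegative, so Gronwall's lemma gives $E(x)\le Ce^{2r(x+\eps)}$, with $C$ depending only on $a$. Since $r-\sqrt{|z|}$ is bounded, the lemma follows.
\end{proof}

\begin{lemma}\label{Decay}
If $\re k>0$, then $D(k^2)\ne0$ and $\re\big(-m(k^2)/k\big)\ge0$. On each ray $\arg k=\theta$ with $|\theta|<\pi/2$,
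\[
 |\psi(x,k^2)|\le C_\theta\,|k|\,e^{-x\re k},\qquad x\in[0,1],\ |k|\ge1 .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\re k$. Let $u$ solve \eqref{SL} with $z=k^2$ and $u(1)=0$, and set $Q=-\re(k^{-1}pu'\,\bar u)$. Then $Q(1)=0$ and
\[
 -Q'=\sigma p\Big(|u|^2+\frac{|u'|^2+V|u|^2}{|k|^2}\Big)\ge\frac{2\sigma p\,|uu'|}{|k|}\ge2\sigma|Q| .
\]
Hence $\sigma|k|^{-2}\int_x^1p|u'|^2\le Q(x)\le Q(0)e^{-2\sigma x}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Point}
 |u(x)|^2\le\|1/p\|_{L^1}\,\frac{|k|^2}{\sigma}\,Q(0)\,e^{-2\sigma x}.
\end{equation}
If $D(k^2)=0$, we may take $u=s$. Then $Q(0)=0$ and $s\equiv0$, which is absurd. So we may take $u=\psi$, and $Q(0)=\re(-m(k^2)/k)$ is a nonnegative harmonic function of $k$. By (F3) it is $O(|k|)$ on the ray, and \eqref{Point} gives the estimate.
\end{proof}

In particular, the zeros of $D$ are real. We denote them by $-\alpha_j$, without repetition, and put
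\[
 s_j=s(\cdot,-\alpha_j),\qquad \rho_j=\Big(\int_0^1p\,s_j^2\,dx\Big)^{-1}.
\]
The functions $s_j$ are real and vanish at both endpoints. We need two standard properties.

\begin{lemma}\label{Bessel}
The poles of $m$ are exactly the points $-\alpha_j$. They are simple, with residues $\rho_j$. Moreover $\alpha_j>0$, and
\begin{equation}\label{BesselIneq}
 \sum_j\frac{\rho_j}{\alpha_j}\,|s_j(x)-s_j(y)|^2\le\int_y^x\frac{dt}{p(t)},\qquad 0\le y\le x\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating $(p\psi's_j-\psi\,ps_j')'=(z+\alpha_j)\,p\,\psi s_j$ over $[0,1]$ gives
\[
 \int_0^1p\,c\,s_j\,dx+m(z)\int_0^1p\,s\,s_j\,dx=\frac1{z+\alpha_j}.
\]
Thus $(z+\alpha_j)m(z)\to\rho_j$ as $z\to-\alpha_j$. Next, integration by parts gives
\[
 \int_0^1p\,(s_i's_j'+Vs_is_j)\,dx=\alpha_j\int_0^1p\,s_is_j\,dx .
\]
The left side is positive for $i=j$, so $\alpha_j>0$. It is symmetric in $i,j$, so it vanishes for $i\ne j$. The vectors $\sqrt{\rho_j/\alpha_j}\,(s_j',\sqrt V s_j)$ are therefore orthonormal in $L^2(p\,dx)\oplus L^2(p\,dx)$. Bessel's inequality for the vector $(p^{-1}\mathbf 1_{[y,x]},0)$ is \eqref{BesselIneq}.
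\end{proof}

Now let $(\tilde p,\tilde V)$ be a second pair satisfying Hypothesis \ref{H}. The objects attached to it carry a tilde. The next proposition is the main step.

\begin{prop}\label{Cross}
If $m=\tilde m$, then $c(x,z)\tilde s(x,z)=s(x,z)\tilde c(x,z)$ for all $x\in[0,1]$ and $z>0$.
\end{prop}

\begin{proof}
By Lemma \ref{Bessel}, the two equations have the same $\alpha_j$ and $\rho_j$. Define
\[
 G(x,y,z)=\sum_j b_j(x,y)\,\frac{\alpha_j}{z+\alpha_j},\qquad b_j(x,y)=\frac{\rho_j}{\alpha_j}\,s_j(x)\,\tilde s_j(y).
\]
By \eqref{BesselIneq} and $s_j(0)=0$, the map $x\mapsto(\sqrt{\rho_j/\alpha_j}\,s_j(x))_j$ is continuous from $[0,1]$ to $\ell^2$, and likewise for $\tilde s_j$. Hence $(x,y)\mapsto(b_j(x,y))_j$ is continuous from $[0,1]^2$ to $\ell^1$. It follows that $G$ is meromorphic in $z$, and continuous in $(x,y)$ for each $z>0$.

Fix $y<x$. We use (F2) to show that
\[
 F(z)=\psi(x,z)\,\tilde s(y,z)-G(x,y,z)
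\]
vanishes identically.

\smallskip
\emph{$F$ is entire.} Both terms have at most simple poles, located at the points $-\alpha_j$, and both have residue $\rho_js_j(x)\tilde s_j(y)$ there.

\smallskip
\emph{$F$ has order at most $\frac12$.} By Lemma \ref{Growth}, the entire functions $D$ and $D\,\psi(x,\cdot)\,\tilde s(y,\cdot)$ have order at most $\frac12$. For every $j$,
\[
 \Big|\frac{D(z)}{z+\alpha_j}\Big|\le\max_{|\zeta|\le|z|+2}|D(\zeta)| .
\]
This is clear if $|z+\alpha_j|\ge1$, and otherwise follows from the maximum principle on the unit disc centred at $-\alpha_j$. Since $\alpha_j/(z+\alpha_j)=1-z/(z+\alpha_j)$ and $\sum|b_j|<\infty$, the function $DG$ also has order at most $\frac12$. Now apply (F1) to $F=(DF)/D$.

\smallskip
\emph{$F$ tends to $0$ along two rays.} Choose $\eps>0$ and $\theta\in(0,\pi/4)$ with $y+\eps<x\cos\theta$. For $z=t^2e^{\pm2i\theta}$ and $t\to+\infty$, Lemmas \ref{Growth} and \ref{Decay} give
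\[
 |\psi(x,z)\,\tilde s(y,z)|\le C\,t\,e^{-t(x\cos\theta-y-\eps)}\longrightarrow0 .
\]
On these rays $\re z>0$, so $|\alpha_j/(z+\alpha_j)|\le1$ and $G\to0$ by dominated convergence.

\smallskip
Thus $F=0$, which is the first case of \eqref{Key}. Exchanging the two equations gives the second. For $z>0$, the continuity of $G$ across the diagonal now yields
\[
 \psi(x,z)\,\tilde s(x,z)=G(x,x,z)=s(x,z)\,\tilde\psi(x,z).
\]
It remains to subtract $m\,s\,\tilde s$ from both sides.
\end{proof}

We can now recover the one-dimensional result that \cite{DKN} derives from \cite{EGNT}.

\begin{thm}\label{OneD}
Under Hypothesis \ref{H}, suppose that $m=\tilde m$. Then $\sqrt{\tilde p/p}$ agrees almost everywhere with a positive function $\kappa$ on $[0,1]$ such that $\kappa$ and $p\kappa'$ are absolutely continuous and
\begin{equation}\label{Kappa}
 (p\kappa')'=(V-\tilde V)\,p\,\kappa,\qquad \kappa(0)=1,\quad (p\kappa')(0)=0 .
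\end{equation}
\end{thm}

\begin{proof}
Take $z=1$. As long as $c$ is positive, $pc'$ increases from $0$. Hence $c\ge1$ on $[0,1]$, and likewise $\tilde c\ge1$. By Proposition \ref{Cross}, $s/c=\tilde s/\tilde c$. Since $(s/c)'=1/(pc^2)$, we obtain
\begin{equation}\label{Square}
 p\,c^2=\tilde p\,\tilde c^{\,2}\quad\text{almost everywhere}.
\end{equation}
So we may take $\kappa=c/\tilde c$. Then $\kappa(0)=1$, and by \eqref{Square}
\[
 p\kappa'=\frac{pc'}{\tilde c}-\frac{\tilde p\,\tilde c'}{c}.
\]
This function is absolutely continuous and vanishes at $0$. Using \eqref{SL} and then \eqref{Square}, we find that its derivative is
\[
 (1+V)\frac{pc}{\tilde c}-(1+\tilde V)\frac{\tilde p\,\tilde c}{c}-c'\tilde c'\Big(\frac{p}{\tilde c^{\,2}}-\frac{\tilde p}{c^2}\Big)=(V-\tilde V)\,p\,\kappa .\qedhere
\]
\end{proof}

\section{The Calder\'on problem for bounded doubly warped product metrics}\label{S3}

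Throughout this section $g$, $\tilde g$ and $\lambda$ satisfy the assumptions of Theorem \ref{Main}. The reflection $x\mapsto1-x$ exchanges the ends, so we may suppose that the DN maps agree on $\Gamma_0$.

\subsection{The Dirichlet-to-Neumann map in separated variables}

Let $\nu$ be an eigenvalue of $-\Delta_{g_2}$ (only $\nu=0$ occurs if $n_2=0$). Put $\beta=|\lambda|\max(\|h_1\|_\infty,\|\tilde h_1\|_\infty)$ and
\begin{equation}\label{Dictionary}
 p=h_1^{\frac{n_1-1}{2}}h_2^{\frac{n_2}{2}},\qquad V_\nu=\nu\,\frac{h_1}{h_2}-\lambda h_1+\beta .
\end{equation}
Define $\tilde p,\tilde V_\nu$ from $\tilde g$, with the same $\beta$. Both pairs satisfy Hypothesis \ref{H}. We write $m_\nu$ and $\psi_\nu$ for the Weyl--Titchmarsh function and the Weyl solution of $(p,V_\nu)$.

Let $\mu>\beta$ be an eigenvalue of $-\Delta_{g_1}$. Let $Y$ be the product of real normalized eigenfunctions for $\mu$ on $K_1$ and for $\nu$ on $K_2$, and set $u=\psi_\nu(x,\mu-\beta)\,Y\in H^1(M)$. For $v\in C^\infty(M)$, let $v_Y(x)$ be the scalar product of $v(x,\cdot)$ with $Y$ in $L^2(K_1\times K_2)$. Since $dVol_g=h_1p\,dx\,dVol_{g_1}dVol_{g_2}$, integration by parts gives
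\begin{align*}
 \int_M\big(\langle du,dv\rangle_g-\lambda uv\big)\,dVol_g
 &=\int_0^1p\,\big(\psi_\nu'v_Y'+(\mu-\beta+V_\nu)\psi_\nu v_Y\big)\,dx\\
 &=\big[p\psi_\nu'\,v_Y\big]_0^1 .
\end{align*}
Taking $v$ supported in the interior shows that $u$ solves \eqref{Dirichlet}, with data $Y$ on $\Gamma_0$ and $0$ on $\Gamma_1$. Taking $v=(1-x)Y$ shows that $\langle\Lambda_{g,\Gamma_0,\Gamma_0}(\lambda)Y,Y\rangle=-m_\nu(\mu-\beta)$. The same holds for $\tilde g$, so
\begin{equation}\label{Samples}
 m_\nu(\mu-\beta)=\tilde m_\nu(\mu-\beta)\quad\text{for every eigenvalue }\mu>\beta\text{ of }-\Delta_{g_1}.
\end{equation}

\subsection{The passage to complex angular momenta}

\begin{lemma}\label{CAM}
Let $(K,g_K)$ be a smooth closed Riemannian manifold of positive dimension, and let $\beta\ge0$. Let $m,\tilde m$ come from two pairs satisfying Hypothesis \ref{H}. If $m(\mu-\beta)=\tilde m(\mu-\beta)$ for every eigenvalue $\mu>\beta$ of $-\Delta_{g_K}$, then $m=\tilde m$.
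\end{lemma}

\begin{proof}
Let $\varphi$ be the distance to a point of $K$. In a small punctured ball about this point, $\varphi$ is smooth and $|d\varphi|=1$. Take a smooth $\chi\not\equiv0$ with compact support there, and put $w_t=\chi e^{it\varphi}$. The terms of order $t^2$ cancel in $(-\Delta_{g_K}-\beta-t^2)w_t$, so for some $C\ge1$,
\[
 \|(-\Delta_{g_K}-\beta-t^2)w_t\|_{L^2}\le Ct\,\|w_t\|_{L^2},\qquad t\ge1 .
\]
By the spectral theorem there is an eigenvalue $\mu$ with $|\mu-\beta-t^2|\le Ct$. For $t>C$ this implies $\mu>\beta$ and $|\sqrt{\mu-\beta}-t|\le C$. Thus the set $Z$ of numbers $\sqrt{\mu-\beta}$, $\mu>\beta$, meets $[t-C,t+C]$ for every $t>C$. Consequently $\sum_{k\in Z}k/(1+k^2)=\infty$.

By Lemma \ref{Decay}, the function
\[
 \frac1{1-m(k^2)/k}-\frac1{1-\tilde m(k^2)/k}
\]
is holomorphic and bounded by $2$ on $\{\re k>0\}$. It vanishes on $Z$, hence identically by (F4).
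\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{End}

By \eqref{Samples} and Lemma \ref{CAM}, $m_\nu=\tilde m_\nu$ for every eigenvalue $\nu$ of $-\Delta_{g_2}$. By Theorem \ref{OneD}, the function $\kappa=\sqrt{\tilde p/p}$, which does not depend on $\nu$, satisfies $\kappa(0)=1$, $(p\kappa')(0)=0$ and
\begin{equation}\label{KappaNu}
 (p\kappa')'=\Big(\nu\Big(\frac{h_1}{h_2}-\frac{\tilde h_1}{\tilde h_2}\Big)+\lambda(\tilde h_1-h_1)\Big)\,p\,\kappa .
\end{equation}
If $n_2\ge1$, comparing $\nu=0$ with one positive eigenvalue gives $h_1/h_2=\tilde h_1/\tilde h_2$. If $n_2=0$, this equality holds by convention. The definition of $p$ in \eqref{Dictionary} then shows that
\[
 \tilde h_1=\kappa^\gamma h_1,\qquad \tilde h_2=\kappa^\gamma h_2,\qquad \gamma=\frac4{n_1+n_2-1}.
\]
Equation \eqref{KappaNu} becomes $(p\kappa')'=\lambda h_1(\kappa^\gamma-1)\,p\,\kappa$. The range of $\kappa$ is a compact subset of $(0,\infty)$, so the right side equals $B\,(\kappa-1)$ for a bounded measurable function $B$. Hence $w=\kappa-1$ solves the linear equation $(pw')'=Bw$ with zero Cauchy data at $x=0$. Therefore $\kappa=1$, and $g=\tilde g$ almost everywhere. \qed

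\section{Uniqueness for warped product metrics with integrable coefficients}\label{S4}

In the setting of Theorem \ref{Main2}, put $p=h_1^{(n-1)/2}$ and $V=0$, and define $\tilde p,\tilde V$ in the same way. The assumptions of the theorem say precisely that both pairs satisfy Hypothesis \ref{H}.

As the metric need not be uniformly elliptic, the DN map is defined in \cite[Section 4.1]{DKN} one harmonic at a time. Suppose that $-\Delta_{g_K}Y=\mu Y$. The local DN map at $x=0$ sends $Y$ to $-(pu')(0)\,Y$, where $(pu')'=\mu pu$, $u(0)=1$ and $u(1)=0$. In our notation, it multiplies $Y$ by $-m(\mu)$.

\begin{proof}[Proof of Theorem \ref{Main2}]
After a reflection we may assume that the DN maps agree at $x=0$. Lemma \ref{CAM} with $\beta=0$ gives $m=\tilde m$. Since $V=\tilde V=0$, the Cauchy problem \eqref{Kappa} has the unique solution $\kappa=1$. Thus $p=\tilde p$, and $h_1=\tilde h_1$ almost everywhere because $n\ge2$.
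\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} K. Astala, L. P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

\bibitem{Be1} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Be2} C. Bennewitz, \emph{A Paley--Wiener theorem with applications to inverse spectral theory}, Contemp. Math. 327 (2003), 21--31.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, \emph{Quasianalyticity and geometric rigidity in the anisotropic Calder\'on problem}, arXiv:2608.15813.

\bibitem{CDS} F. Colombini, E. De Giorgi, S. Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511--559.

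\bibitem{DEHKN} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, \emph{A sharp regularity threshold for uniqueness in Riemannian Calder\'on-type problems}, arXiv:2605.21705.

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{The anisotropic Calder\'on problem for singular metrics of warped product type: the borderline between uniqueness and invisibility}, J. Spectr. Theory 10 (2020); arXiv:1805.05627.

\bibitem{EGNT} J. Eckhardt, F. Gesztesy, R. Nichols, G. Teschl, \emph{Inverse spectral theory for Sturm--Liouville operators with distributional potentials}, J. Lond. Math. Soc. (2) 88 (2013), 801--828.

\bibitem{FY} G. Freiling, V. Yurko, \emph{Inverse Sturm--Liouville Problems and their Applications}, Nova Science, 2001.

\bibitem{Lev} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{Le} N. Levinson, \emph{The inverse Sturm--Liouville problem}, Mat. Tidsskr. B (1949), 25--30.

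\bibitem{O1} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint (2026), github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{Ra} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. 207 (1999), 231--247.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
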